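\documentclass{amsart}
\usepackage[mathscr]{eucal}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\F}{\mathscr F}
\newcommand{\X}{\mathcal X}
\newcommand{\U}{\mathcal U}
\newcommand{\OO}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\m}{\mathfrak m}
\newcommand{\sing}{\operatorname{sing}}
\newcommand{\HH}{\mathrm H}

\newtheorem{THM}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[Reeb stability for rational maps]{Reeb stability for foliations induced by rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a topological criterion for the stability of foliations induced by
rational maps, valid in every codimension and on every projective manifold.
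If the general leaf has vanishing first Betti number and the base components
are of Kupka type, then all deformations of the foliation are induced by
rational maps. The second hypothesis holds for log canonical singularities,
and neither hypothesis can be dropped. We also treat locally trivial
deformations of arbitrary singularities. The main tool is a Reeb stability
theorem for algebraic leaves whose closures meet the singular set.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Foliations and their deformations}

Let $X$ be a complex projective manifold of dimension $p+q$, with $p,q\ge1$.
A foliation $\F$ of codimension $q$ on $X$ is given by a locally decomposable
and integrable twisted $q$-form $\omega$ whose zero set $\sing(\F)$ has
codimension at least two. Dually, it is given by a twisted $p$-vector field
\[
\xi\in \HH^0\big(X,\textstyle\bigwedge^pTX\otimes K_\F\big).
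\]
A \emph{leaf} will always mean a leaf of the regular foliation on
$X\setminus\sing(\F)$. It is \emph{algebraic} if its Zariski closure has
dimension $p$. The foliation is \emph{algebraically integrable} if all its
leaves are algebraic or, equivalently, if it is induced by a rational map.

A \emph{deformation} of $\F$ consists of an irreducible variety $S$ with a
point $0$, a smooth projective family $\X\subset\PP^N\times S$ with $\X_0=X$,
and a section of $\bigwedge^pT_{\X/S}$, twisted by a line bundle, which defines
a foliation on every fiber and defines $\F$ on $X$. This section is still
denoted by $\xi$. Degrees of leaves are measured in $\PP^N$.

We call $\F$ \emph{stable} if every member of every deformation of $\F$ is
algebraically integrable. Let $\F_q(r,d)$ be the space of foliations of
codimension $q$ and degree $d$ on $\PP^r$. An irreducible component of
$\F_q(r,d)$ that contains one stable foliation consists entirely of foliations
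induced by rational maps.

\subsection{Known stability theorems}

Smooth fibrations with compact fibers are well understood. By work of Reeb,
Thurston \cite{Th} and Langevin--Rosenberg \cite{LR}, such a fibration is stable
as a foliation when its fiber has $b_1=0$. Global versions of Reeb's theorem for
compact leaves of holomorphic foliations can be found in \cite{GM,Pe1,Ri}, and a
version for derived foliations in \cite{TV}. On $\PP^r$, however, no leaf is
compact.

In the presence of base points, stability has been proved for particular
classes of maps. G\'omez-Mont and Lins Neto \cite{GMLN} treated generic pencils
by combining Reeb's theorem with the persistence of Kupka singularities; see
also Calvo-Andrade \cite{CA}. Cukierman, Pereira and Vainsencher \cite{CPV}
used division lemmas to show that the forms
$i_R(dF_0\wedge\dots\wedge dF_q)$, with $\deg F_i=d_i$ and $q\le r-2$, fill out
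generically reduced components $\mathscr R(r,d_0,\dots,d_q)$ of the space of
foliations. Related results concern split tangent sheaves \cite{CP}, exact
$1$-forms \cite{CS} and pull-backs \cite{Per}. Each of them starts from a
special presentation of the foliation. The purpose of this article is to give
a criterion that applies to arbitrary rational maps.

\subsection{Stability of rational maps}

Let $\F$ be algebraically integrable. Let $\pi:Z\to Y$ be the normalized family
of closures of its leaves, and $e:Z\to X$ the birational evaluation map
\cite[Lemma 3.2]{AD}. The \emph{base components} of $\F$ are the images of the
$e$-exceptional prime divisors that dominate $Y$. For a pencil of hypersurfaces
they are the components of the base locus. A base component is \emph{of Kupka
type} if $d\omega\neq0$ at its general point.

\begin{THM}\label{T:1}
Let $\F$ be an algebraically integrable foliation on a projective manifold.
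Suppose that its base components are of Kupka type and that its general leaf
$L$ satisfies $b_1(L)=0$. Then $\F$ is stable. Moreover, in any deformation the
degree of the general leaf is constant on a Zariski neighborhood of $0$.
\end{THM}

The Kupka condition is automatic if $\F$ has log canonical singularities
(Remark~\ref{R:lc}). It is checked at one general point of each base
component. Nothing is asked of the remaining singularities, of the special
fibers, or of the target of the map, and the ambient manifold is allowed to vary.

For every $r>q\ge1$ the theorem fails on $\PP^r$ if either hypothesis is
removed. The condition on $b_1$ is also necessary in a stronger sense: whenever
$b_1(L)>0$, there is an unstable foliation with the same leaves and the same
boundary (Proposition~\ref{P:converse}).

\subsection{Arbitrary singularities}

A deformation is \emph{trivial at} $x\in X$ if there is an isomorphism of
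analytic germs $(X,x)\times(S,0)\simeq(\X,x)$ over $S$, equal to the identity
over $0$, that takes the constant family $\F$ to the given one. A variety is
\emph{regular} if its smooth projective models carry no nonzero holomorphic
$1$-form.

\begin{THM}\label{T:2}
Let $\F$ be an algebraically integrable foliation, with arbitrary
singularities, whose general leaf is regular. If a deformation of $\F$ is
trivial at the general point of each base component, then all its members are
algebraically integrable.
\end{THM}

Lins Neto \cite{LN} constructed families on $\PP^2$ in which the analytic type
of the singularities is constant and only a countable dense set of members is
algebraically integrable. By Theorem \ref{T:2}, this behavior requires
irregular leaves, in every dimension and codimension.

\subsection{Stability of a single leaf}

Underlying these results is a statement about one algebraic leaf $L$ of an
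arbitrary foliation. We call $L$ \emph{tame} if $\xi$ vanishes to order one
along each boundary divisor of $L$, and no transverse exponent there is a
negative rational number; see \S\ref{SS:boundary}. Compact leaves are tame. So
is a smooth invariant curve on a surface that meets only nondegenerate
singularities with Camacho--Sad indices outside $\Q_{<0}$.

\begin{THM}\label{T:3}
Let $L$ be a tame algebraic leaf of a foliation $\F$ on a projective manifold,
and let $N_L$ be its linear holonomy representation.
\begin{enumerate}
\item[(a)] If the holonomy group of $L$ has finite order $k$, then $\F$ is
algebraically integrable, and its leaves have degree at most $k\deg L$.
\item[(b)] If $\pi_1(L)$ is finite, then $\F$ is stable.
\item[(c)] If $\HH^1(\pi_1(L),N_L)=0$, then in any deformation of $\F$ all
members near $0$ have an algebraic leaf of degree at most $\deg L$.
\end{enumerate}
\end{THM}

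Holonomy only controls the part of a nearby leaf that stays away from the
singular set, and we never attempt to follow the rest. We expand the nearby
leaf as a power series in a parameter. A Fuchsian differential equation shows
that the coefficients have no poles in codimension one. This bounds the Hilbert
function of the nearby leaf, which is therefore algebraic. The idea of pairing
holonomy with Kupka singularities is due to \cite{GMLN}. The final count of
sections is in the tradition of Andreotti \cite{An}, Bost \cite{Bo} and
Bogomolov--McQuillan \cite{BM}.

\subsection{Irreducible components}

In Section \ref{S:examples} we check the hypotheses of Theorem \ref{T:1} for
general quasi-homogeneous maps with fibers of dimension at least two, on any
projective manifold with $b_1=0$. We also show that the hypotheses pass to
hyperplane sections. Applied to the moduli map of binary forms, this gives
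components that are not among those of \cite{CPV}.

\begin{THM}\label{T:4}
For every $r\ge4$, the space $\F_{r-2}(r,3)$ has an irreducible component that
consists of algebraically integrable foliations and whose general member has
general leaf of degree $(r+1)r(r-1)$. It differs from all the components
$\mathscr R(r,d_0,\dots,d_{r-2})$.
\end{THM}

All our statements are set-theoretic. We do not address the scheme structure
or the projective degree of the components, nor do we describe the deformations
of unstable foliations.

\tableofcontents

\section{Holonomy of algebraic leaves}\label{S:holonomy}

\subsection{The boundary of a leaf}\label{SS:boundary}

Let $L$ be an algebraic leaf of $\F$ and let $e:F\to\overline L$ be the
normalization of its closure. The set $\overline L\setminus\sing(\F)$ is
invariant and irreducible of dimension $p$, so it equals $L$. Hence $L$ is a
smooth Zariski open subset of $F$. The prime divisors $D\subset F\setminus L$
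are the \emph{boundary components} of $L$. The field $\xi$ restricts to a
nowhere vanishing section of $\bigwedge^pTL\otimes K_\F$. Let $m_D$ be the order
of this section along $D$, and set $\Delta=\sum m_DD$. The pair $(F,\Delta)$ is
the \emph{log leaf} of Araujo and Druel \cite[Definition 3.4]{AD}.

A point $z\in D$ is \emph{ordinary} if, near $z$, both $F$ and $D$ are smooth,
$F\setminus L=D$, and $e|_D$ is an immersion. The general point of $D$ is
ordinary. At an ordinary point choose functions $y=(y_1,\dots,y_{p-1})$ on $X$,
vanishing at $e(z)$, that restrict to coordinates on $D$. Choose also a local
equation $s$ of $D$, so that $(s,y)$ are coordinates on $F$. After trivializing
$K_\F$, the contraction
\begin{equation}\label{E:v}
v=\xi(dy_1,\dots,dy_{p-1},\,\cdot\,)
\end{equation}
is a vector field on $X$ near $e(z)$. It is tangent to $\F$, kills each $y_i$,
and vanishes at $e(z)$. On $F$ it reads
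\begin{equation}\label{E:vF}
v=s^{m_D}\,\varphi(s,y)\,\partial_s,\qquad \varphi(0,0)\neq0 .
\end{equation}

In coordinates on $X$ centered at $e(z)$, the curve $\gamma(s)=e(s,0)$ is
nonconstant, say of order $j\ge1$. It satisfies
$s^{m_D}\varphi\,\gamma'=v(\gamma)$, and the right hand side has order at least
$j$. Therefore $m_D\ge1$. Suppose $m_D=1$ and put $\lambda=\varphi(0,0)$. The
\emph{exponents} at $z$ are the eigenvalues of $\lambda^{-1}dv_{e(z)}$.
Comparing leading terms in the same equation shows that $j$ is one of them.

The leaf $L$ is \emph{tame} if every boundary component $D$ has $m_D=1$ and
contains an ordinary point at which, for some choice of $y$, no exponent lies
in $\Q_{<0}$.

\subsection{The Hilbert function of a leaf}

Fix a deformation of $\F$ and let $\U\subset\X$ be the open set where
$\xi\ne0$. On $\U$ the field $\xi$ defines an involutive subbundle of
$T_{\X/S}$. For $x\in\U$, let $h_x$ be the Hilbert function of the Zariski
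closure in $\PP^N$ of the leaf through $x$. Thus $h_x(m)$ is the codimension,
among the forms of degree $m$, of those that vanish on the leaf. If
\[
h_x(m)\le \delta\, m^p/p!+O(m^{p-1}),
\]
then the leaf is algebraic of degree at most $\delta$. The next observation is
the one behind extactic divisors, cf.\ \cite{Pe2}.

\begin{lemma}\label{L:closed}
For all $m$ and $n$, the set $\{x\in\U \mid h_x(m)\le n\}$ is Zariski closed in
$\U$.
\end{lemma}

\begin{proof}
Work on a Zariski open set where the homogeneous coordinate $X_0$ does not
vanish and the subbundle has an algebraic frame. A form $P$ of degree $m$
vanishes on the leaf through $x$ if and only if $P/X_0^m$ and all its iterated
derivatives along the frame vanish at $x$. So $h_x(m)$ is the rank at $x$ of a
matrix of regular functions.
\end{proof}

By Frobenius' theorem with parameters, $\U$ is locally isomorphic over $S$ to
an open subset of $\C^p\times\C^q\times S$, with the leaves along the first
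factor. Let $L$ be an algebraic leaf of $\F$ and $x\in L$. The holonomy of $L$
in $\U$ is an action of $\pi_1(L,x)$, by automorphisms over $S$, on a
transversal
\[
T\simeq(\C^q,0)\times(S,0).
\]

Let $\Gamma\subset\pi_1(L,x)$ be a subgroup of finite index $k$. It defines a
finite \'etale cover $L'\to L$. Let $F'$ be the normalization of $F$ in $L'$,
and let $\OO_{F'}(1)$ be the pull-back of $\OO_{\PP^N}(1)$. This is an ample
line bundle of degree $k\deg L$. The following is a more precise version of
Theorem \ref{T:3}.

\begin{thm}\label{T:fixed}
Suppose that $L$ is tame. Then, on the germ at $x$ of the set of points
$x'\in T$ fixed by $\Gamma$,
\begin{equation}\label{E:bound}
h_{x'}(m)\le h^0(F',\OO_{F'}(m))\qquad\text{for all } m\ge0 .
\end{equation}
In particular, these points lie on algebraic leaves of degree at most
$k\deg L$.
\end{thm}

\subsection{The tube along an arc}\label{SS:tube}

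In this subsection $L$ need not be tame. Let $c:(\D,0)\to(T,x)$ be a holomorphic
arc of points fixed by $\Gamma$, where $\D$ is a small disc with coordinate $t$.
Pull back the deformation by the induced map $\D\to S$. We obtain a complex
manifold $\X_\D\subset\PP^N\times\D$, and $c$ becomes a section of
$\X_\D\to\D$.

Near a point of $L$ take coordinates $(a,b,t)\in\C^p\times\C^q\times\D$ on
$\X_\D$ in which the leaves are the fibers of $(b,t)$ and $L=\{b=t=0\}$.
Consider the germs of submanifolds of the form $\{b=b(t)\}$ with $b(0)=0$. They
form a locally constant sheaf of sets on $L$, whose monodromy is given by the
holonomy. The plaques through the points $c(t)$ sweep out one such germ at $x$.
It is fixed by $\Gamma$, so it extends to a section $\Sigma$ of this sheaf over
$L'$. We call $\Sigma$ the \emph{tube} along $c$.

The local rings of these germs form a sheaf $\OO_\Sigma$ on $L'$, with stalks
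isomorphic to $\C\{a,t\}$ and with $\OO_\Sigma/t\OO_\Sigma=\OO_{L'}$. Functions
on $\X_\D$ restrict to sections of $\OO_\Sigma$. Vector fields tangent to the
leaves act on $\OO_\Sigma$ as derivations.

Let $z'\in F'$ lie over an ordinary point $z\in F$. We say that the tube
\emph{extends across} $z'$ if the following holds. Whenever $g$ is a holomorphic
function on $\X_\D$ near $(e(z),0)$, and $g|_\Sigma$ is divisible by $t^n$ on
the part of $L'$ near $z'$, the function
\[
(t^{-n}g|_\Sigma)\big|_{t=0}
\]
extends holomorphically to a neighborhood of $z'$ in $F'$.

\subsection{Lemmata}

The first lemma reduces algebraicity to a question at finitely many points.

\begin{lemma}\label{L:count}
Suppose that every prime divisor in $F'\setminus L'$ contains a point across
which the tube extends. Then \eqref{E:bound} holds at $x'=c(t)$ for all
$t\in\D$.
\end{lemma}

\begin{proof}
Let $R=\C\{t\}$, and let $M$ be the free $R$-module of forms of degree $m$ with
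coefficients in $R$. Fix a point of $L'$ over $x$, namely the base point of the
cover, and trivialize $\OO(m)$ there. Restriction to the tube gives
\[
M\longrightarrow\C\{a,t\},\qquad P\longmapsto\sum_\alpha\ell_\alpha(P)\,a^\alpha ,
\]
with $\ell_\alpha\in M^*$. By the elementary divisor theorem, $M$ has a basis
$(P_i)$ such that the $\ell_\alpha$ generate the same submodule of $M^*$ as
\[
t^{n_1}P_1^*,\ \dots,\ t^{n_\rho}P_\rho^* .
\]
For $i\le\rho$ the restriction of $P_i$ is then divisible by $t^{n_i}$. Set
\[
\theta_i=(t^{-n_i}P_i|_\Sigma)\big|_{t=0}.
\]
Each $t^{n_j}P_j^*$ is a finite $R$-linear combination of the $\ell_\alpha$. The
same combination of Taylor coefficients takes the value $\delta_{ij}$ on
$t^{-n_i}P_i|_\Sigma$. Setting $t=0$, we see that $\theta_1,\dots,\theta_\rho$
are linearly independent.

Since $L'$ is connected, divisibility by a power of $t$ at one point implies
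divisibility everywhere. So $\theta_i$ is a holomorphic section of
$\OO_{F'}(m)$ over $L'$. By hypothesis it extends across one point of each
prime divisor $D'\subset F'\setminus L'$. The points of $D'$ lying over ordinary
points form a connected manifold. Along it, the negative Laurent coefficients of
$\theta_i$ in local coordinates are holomorphic, so by the identity principle
they all vanish. Hence $\theta_i$ extends outside a subset of codimension two,
and then to the normal variety $F'$. This proves
\[
\rho\le h^0(F',\OO_{F'}(m)).
\]

On the other hand, for small $t$ the number $h_{c(t)}(m)$ is the rank of the
matrix of the $\ell_\alpha$ evaluated at $t$. This is at most the generic rank
$\rho$. By Lemma \ref{L:closed} the inequality holds on the whole disc.
\end{proof}

The second lemma is where tameness is used. The point is that a
\emph{single-valued} formal deformation of a separatrix can be reparametrized
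so as to have no poles.

\begin{lemma}\label{L:fuchs}
Let $z$ be an ordinary point of a boundary component $D$ with $m_D=1$, and
suppose that no exponent at $z$ lies in $\Q_{<0}$. Then the tube extends across
every point $z'\in F'$ over $z$.
\end{lemma}

\begin{proof}
Extend the functions $y_i$ to $\X_\D$, and define $v$ on $\X_\D$ by
\eqref{E:v}. It is tangent to the leaves and kills $y$ and $t$. In local
coordinates $(u,t)$ on $\X_\D$, with $u\in\C^{p+q}$, write $v(u)=V(u,t)$.

Near $z'$ the map $F'\to F$ extracts a root of the equation of $D$. This
divides $\lambda$ by a positive integer. Thus $F'$ has coordinates $(s,y)$ at
$z'$ in which $v=s\,\psi(s,y)\,\partial_s$, where $\psi(0,0)$ is a positive
rational multiple of $\lambda$. Put $\lambda_0(y)=\psi(0,y)$. Replacing $s$ by
\[
s\,\exp\int_0^s\Big(\frac{\lambda_0(y)}{\psi(\tau,y)}-1\Big)\frac{d\tau}{\tau},
\]
we may assume that $v=\lambda_0(y)\,s\,\partial_s$ on a polydisc $W\subset F'$
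centered at $z'$. Set $W^*=W\setminus\{s=0\}=W\cap L'$. Let
$\gamma_0:W\to\C^{p+q}$ be the pull-back of $u$, and let
$A=\partial_uV(\gamma_0,0)$. By the hypothesis on the exponents, after shrinking
$W$ we have
\begin{equation}\label{E:nonres}
\det\big(A(0,y)+\ell\,\lambda_0(y)\,\mathrm{Id}\big)\ne0
\quad\text{for all $y$ and all integers }\ell\ge1 .
\end{equation}
Indeed, this is automatic for large $\ell$, and it is an open condition for
each of the remaining ones. From now on $W$ is fixed.

\smallskip
\emph{Step 1: a coordinate on the tube.}
Let $\widehat\OO$ be the $t$-adic completion of $\OO_\Sigma$. Since $W^*$ is
Stein, $s$ lifts to a section $\hat s$ of $\widehat\OO$ over $W^*$. We claim that
$\hat s$ can be chosen so that
\begin{equation}\label{E:linear}
v(\hat s)=\Lambda\,\hat s,\qquad \Lambda=\sum_{n\ge0}\lambda_n(y)\,t^n ,
\end{equation}
with $\lambda_n$ holomorphic. Suppose that for some $n\ge1$
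\[
v(\hat s)/\hat s\equiv\sum_{j<n}\lambda_j(y)t^j+t^n\alpha \pmod{t^{n+1}},
\qquad \alpha=\sum_{i\in\mathbb Z}\alpha_i(y)s^i\in\OO(W^*).
\]
Replacing $\hat s$ by $\hat s\,(1+t^n\beta)$ adds $\lambda_0\,s\,\partial_s\beta$
to $\alpha$. Take for $\beta$ a lift of
$-\lambda_0^{-1}\sum_{i\ne0}\alpha_i(y)s^i/i$. Then $\alpha$ becomes
$\lambda_n:=\alpha_0(y)$. These corrections converge $t$-adically, which proves
the claim.

\smallskip
\emph{Step 2: absence of poles.}
Taylor expansion in the coordinates $(\hat s,y,t)$ identifies
$\widehat\OO(W^*)$ with $\OO(W^*)[[t]]$. Under this identification $v$ becomes
$\Lambda\,s\,\partial_s$, and $u|_\Sigma$ becomes a series
$\gamma=\sum_n\gamma_n(s,y)\,t^n$ with
\[
\Lambda\, s\,\partial_s\gamma=V(\gamma,t).
\]
We show by induction that every $\gamma_n$ is holomorphic on $W$. This is true
for $\gamma_0$. For $n\ge1$, the coefficient of $t^n$ in the last equation is
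\begin{equation}\label{E:ode}
\lambda_0(y)\,s\,\partial_s\gamma_n=A(s,y)\,\gamma_n+R_n(s,y).
\end{equation}
Here $R_n$ is a polynomial in the $\gamma_j$ and $s\,\partial_s\gamma_j$ with
$j<n$, whose coefficients are holomorphic on $W$. So $R_n$ is holomorphic on
$W$.

Fix $y$. Equation \eqref{E:ode} gives
$|s\,\partial_s\gamma_n|\le C(1+|\gamma_n|)$ near $s=0$. By Gr\"onwall's
inequality along rays, $\gamma_n$ grows at most like a power of $1/|s|$. Being
single-valued, it is meromorphic at $s=0$. If it had a pole of order
$\ell\ge1$, its leading coefficient would lie in the kernel of
$A(0,y)+\ell\lambda_0(y)\,\mathrm{Id}$, contradicting \eqref{E:nonres}. So the
negative Laurent coefficients of $\gamma_n$ vanish for all $y$.

\smallskip
Finally, if $g$ is holomorphic near $(e(z),0)$, then $g|_\Sigma=g(\gamma,t)$ is
a power series in $t$ whose coefficients are all holomorphic near $z'$. In
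particular its first nonzero coefficient is.
\end{proof}

\subsection{Proof of Theorems \ref{T:fixed} and \ref{T:3}}

By Lemma \ref{L:closed}, the points satisfying \eqref{E:bound} form a Zariski
closed subset $\U'\subset\U$. The points fixed by $\Gamma$ form an analytic germ
in $T$. Every prime divisor in $F'\setminus L'$ maps onto a boundary component
of $L$. Hence Lemmas \ref{L:fuchs} and \ref{L:count} show that every arc in the
fixed germ lies in $\U'$. By curve selection, the whole germ lies in $\U'$. This
proves Theorem \ref{T:fixed}.

The set $\U'$ is a union of leaves. If it contains $T$, then it contains a
Euclidean neighborhood of $x$ in the irreducible variety $\U$. Therefore
\begin{equation}\label{E:spread}
T\subset\U'\quad\Longrightarrow\quad \U'=\U .
\end{equation}
Part (a) of Theorem \ref{T:3} follows by taking for $S$ a point and for
$\Gamma$ the kernel of the holonomy. Part (b) follows by taking an arbitrary
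deformation and $\Gamma=1$.

For (c) take $\Gamma=\pi_1(L,x)$, and let $T^\Gamma\subset T$ be the fixed
subspace with its natural, possibly nonreduced, structure. As in the work of
Stowe \cite{St}, the vanishing of $\HH^1$ makes the fixed point persist. Let
$B\to B/I$ be a small extension of local Artin $\C$-algebras. Take a $B$-point of
$S$ and a compatible $B/I$-point of $T^\Gamma$. Their common lifts to $T$ form
an affine space under $N_L\otimes I$, on which $\Gamma$ acts with linear part
given by $N_L$. Since $\HH^1(\Gamma,N_L)=0$, some lift is fixed. So
$T^\Gamma\to S$ is smooth at $x$, and in particular open. Now apply Theorem
\ref{T:fixed}. \qed

\begin{remark}
Liu \cite{Liu} proved that if a codimension one foliation is closed under
$\ell$-th powers modulo almost every prime $\ell$, then its algebraic leaves have
finite holonomy. He deduced the conjecture of Ekedahl, Shepherd-Barron and
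Taylor for codimension one foliations with a compact leaf. By Theorem
\ref{T:3}(a), a tame algebraic leaf is enough.
\end{remark}

\section{Stability of algebraically integrable foliations}\label{S:stability}

Throughout this section $\F$ is algebraically integrable and $L$ is a general
leaf. We shall prove the following common refinement of Theorems \ref{T:1} and
\ref{T:2}.

\begin{thm}\label{T:general}
Consider a deformation of $\F$, and let $\mathcal B$ be a set of base components
at whose general points the deformation is trivial. Suppose that
\begin{enumerate}
\item[(i)] the base components not in $\mathcal B$ are of Kupka type;
\item[(ii)] $\HH_1(L,\Q)$ is spanned by the meridians of the boundary
components of $L$ that belong to members of $\mathcal B$.
\end{enumerate}
Then all leaves of all members of the deformation are algebraic, of degree at
most $\deg L$. Over a Zariski neighborhood of $0$, the general leaf has degree
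exactly $\deg L$.
\end{thm}

The sense in which a boundary component belongs to a base component is
explained next.

\subsection{The general leaf}\label{SS:general}

Over a suitable smooth open subset $Y^\circ\subset Y$, the fibers of
$\pi:Z\to Y$ are the normalized closures of distinct leaves. Hence $e$ is
injective on $\pi^{-1}(Y^\circ)\setminus e^{-1}(\sing\F)$. By Zariski's main
theorem, it identifies this set with an open subset $U^\circ\subset X$. After
shrinking $Y^\circ$, the map $U^\circ\to Y^\circ$ is a submersion whose fibers
are leaves. In particular, the holonomy of $L$ in $X$ is trivial.

Each boundary component $D$ of $L$ is a component of $E\cap F$, where $E$ is an
$e$-exceptional prime divisor that dominates $Y$. We say that $D$ \emph{belongs}
to the base component $e(E)$. Since $L$ is general, $D$ meets any dense open
subset of $E$ prescribed in advance. So we can fix an ordinary point $z\in D$
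with the following properties:
\begin{itemize}
\item near $z$, both $Z$ and $E$ are smooth, $\pi|_E$ is a submersion, and
$e^{-1}(\sing\F)=E$;
\item $e(z)$ is a general point of $e(E)$.
\end{itemize}
Then $Z$ has coordinates $(s,y,w)$ at $z$, where $E=\{s=0\}$, the functions $y$
are as in \S\ref{SS:boundary}, and $w$ are coordinates on $Y$.

\subsection{Lemmata}

\begin{lemma}\label{L:kupka}
We have $m_D=1$ if and only if $e(E)$ is of Kupka type. In that case the
exponents at $z$ are non-negative integers.
\end{lemma}

\begin{proof}
Put $x=e(z)$. The vector field \eqref{E:v} lifts to a meromorphic multiple of
$\partial_s$ on $Z$, with neither zeros nor poles off $E$. By \eqref{E:vF} the
lift is $s^{m_D}\partial_s$ times a unit. Its linear part at $z$ has eigenvalues
$\mu,0,\dots,0$, where $\mu=\lambda$ if $m_D=1$ and $\mu=0$ otherwise. So the
eigenvalues of $v$ on each $\m_z/\m_z^n$ lie in $\mathbb Z_{\ge0}\,\mu$.

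The Jacobian determinant of $e$ is not identically zero, so
$e^*:\widehat\OO_{X,x}\to\widehat\OO_{Z,z}$ is injective. By Chevalley's lemma
on complete local rings, $(e^*)^{-1}(\m_z^n)\subset\m_x^2$ for large $n$. Thus
$\m_x/\m_x^2$ is a subquotient of $\m_z/\m_z^n$, compatibly with $v$. It follows
that the eigenvalues of $dv_x$ lie in $\mathbb Z_{\ge0}\,\mu$.

If $m_D=1$, we saw in \S\ref{SS:boundary} that one of these eigenvalues is
nonzero. Hence, for every admissible choice of $y$, the trace of $dv_x$ is
nonzero exactly when $m_D=1$. For a suitable local volume form $\Omega$ we have
$i_v\Omega=\omega\wedge dy_1\wedge\dots\wedge dy_{p-1}$. Taking the exterior
derivative at $x$ gives
\[
\operatorname{tr}(dv_x)\,\Omega=d\omega\wedge dy_1\wedge\dots\wedge dy_{p-1}.
\]
For general $y$, the right hand side is nonzero exactly when $d\omega(x)\ne0$.
\end{proof}

\begin{remark}\label{R:lc}
The Kupka hypothesis of Theorem \ref{T:1} therefore says that $\Delta$ is
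reduced. If $\F$ has log canonical singularities in the sense of McQuillan,
then the pair $(F,\Delta)$ is log canonical \cite[Proposition 3.11]{AD}, and in
particular $\Delta$ is reduced.
\end{remark}

The next lemma is the analytic case of Thurston's argument \cite{Th}.

\begin{lemma}\label{L:thurston}
Let $G$ be a group of automorphisms of $T=(\C^q,0)\times(S,0)$ over $S$ that
acts trivially on the fiber over $0$. If $\operatorname{Hom}(G,\C)=0$, then $G$
is trivial.
\end{lemma}

\begin{proof}
Let $b_1,\dots,b_q$ be the coordinates of $\C^q$, and let $\m$ be the maximal
ideal of $\OO_T$. Set $\mathfrak a_1=\m_S\OO_T+\m^2$, and $\mathfrak a_n=\m^n$
for $n\ge2$. Suppose that $g^*b_i-b_i\in\mathfrak a_n$ for all $g$ and $i$; this
is true for $n=1$. Then $G$ acts trivially on
$\mathfrak a_n/\mathfrak a_{n+1}$. For $n=1$ this is because the quotient is
spanned by functions from $S$, and for $n\ge2$ it is because $G$ acts trivially
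on $\m/\m^2$. Therefore $g\mapsto g^*b_i-b_i$ is a homomorphism
$G\to\mathfrak a_n/\mathfrak a_{n+1}$, and it must vanish. By induction,
$g^*b_i-b_i\in\bigcap_n\m^n=0$.
\end{proof}

\begin{lemma}\label{L:meridians}
If $L$ is regular, then $\HH_1(L,\Q)$ is spanned by the meridians of the
boundary components.
\end{lemma}

\begin{proof}
Let $\widetilde F\to F$ be a resolution that is an isomorphism over $L$ and
such that $\widetilde F\setminus L$ is a normal crossing divisor. Its components
are the strict transforms $D_i$ of the boundary components and the exceptional
divisors $G_j$. Since $\HH^1(\widetilde F,\Q)=0$, residues give an exact
sequence
\[
0\to \HH^1(L,\Q)\to\bigoplus\Q D_i\oplus\bigoplus\Q G_j\to \HH^2(\widetilde F,\Q).
\]
The classes of the $G_j$ are linearly independent, by the negativity lemma. So
a class with zero residue along every $D_i$ is zero.
\end{proof}

\subsection{Proof of Theorems \ref{T:general}, \ref{T:1} and \ref{T:2}}

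Let $D$ belong to a member of $\mathcal B$, and let $z\in D$ be the point chosen
in \S\ref{SS:general}. Composing $e\times\mathrm{id}$ with a trivialization of
the deformation at $e(z)$ gives a holomorphic map over $S$,
\[
\Phi:(Z,z)\times(S,0)\longrightarrow\X .
\]
Off $\{s=0\}$ it is a local isomorphism, and the leaves are the sets on which
$w$ and the point of $S$ are constant. These functions are single-valued near
$z$, so a meridian of $D$ acts trivially on $T$.

Let $G$ be the image of $\pi_1(L)$ in the automorphism group of $T$. By the
previous paragraph and (ii), $\operatorname{Hom}(G,\C)=0$. Also, $G$ acts
trivially over $0$, because $L$ has trivial holonomy in $X$. By Lemma
\ref{L:thurston}, $G$ is trivial. We may thus form the tube along any arc $c$
in $T$, with $\Gamma=\pi_1(L)$ and $F'=F$.

We check that the tube extends across the chosen point $z$ of each boundary
component $D$. If $D$ does not belong to a member of $\mathcal B$, this follows
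from (i) and Lemmas \ref{L:kupka} and \ref{L:fuchs}. If it does, then in the
coordinates given by $\Phi$ the tube is $\{w=w(t)\}$, for a single holomorphic
germ $w(t)$. The restriction to the tube of a holomorphic function $g$ is then
holomorphic in $(s,y,t)$, including along $s=0$. So the tube extends across $z$
in this case too.

By Lemma \ref{L:count}, curve selection and \eqref{E:spread},
\[
h_{x'}(m)\le h^0(F,\OO_F(m))\qquad\text{for all }x'\in\U\text{ and all }m .
\]
Hence all leaves are algebraic, of degree at most $\delta=\deg L$.

A projective variety of dimension $p$ and degree $\delta'$ has Hilbert function
at most $\delta'\binom{m+p}{p}$ \cite{Ch}. Choose $m$ with
$h_x(m)>(\delta-1)\binom{m+p}{p}$ for $x\in L$. By Lemma \ref{L:closed} this
inequality holds on a Zariski open subset of $\U$, and the leaves through that
subset have degree $\delta$. Its image in $S$ is a Zariski neighborhood of $0$.
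This proves Theorem \ref{T:general}.

Theorem \ref{T:1} is the case $\mathcal B=\emptyset$. Theorem \ref{T:2} is the
case in which $\mathcal B$ consists of all base components; there (ii) holds by
Lemma \ref{L:meridians}. \qed

\section{Examples}\label{S:examples}

\subsection{Quasi-homogeneous maps}

\begin{prop}
Let $X\subset\PP^N$ be a projective manifold with $b_1(X)=0$ and
$\dim X\ge q+2$. Let $F_0,\dots,F_q$ be general forms of degrees
$d_0,\dots,d_q$. Then the foliation induced by
$(F_0:\dots:F_q):X\dashrightarrow\PP(d_0,\dots,d_q)$ is stable.
\end{prop}

\begin{proof}
The base locus $B$ is smooth and irreducible. Along $B$ the $F_i$ are part of a
coordinate system, and the foliation has transverse type
$\sum d_iF_i\,\partial/\partial F_i$. This vector field has nonzero trace, so
$B$ is of Kupka type.

Add a homogeneous coordinate $\tau$. For general constants $c_i$, let $M$ be cut
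out on the cone over $X$ in $\PP^{N+1}$ by the equations $F_i=c_i\tau^{d_i}$.
The first equation defines a smooth cyclic cover $M_0$ of $X$. The divisor
$\{F_0=0\}$ is ample in both $X$ and $M_0$, so $b_1(M_0)=0$ by the Lefschetz
theorem. The other equations define general members of base point free ample
linear systems on $M_0$. Hence $M$ is smooth and connected, with $b_1(M)=0$.
Removing the irreducible ample divisor $B=\{\tau=0\}$ does not change $b_1$.
Since $M\setminus B$ is a finite \'etale cover of a general leaf $L$, we get
$b_1(L)=0$. Theorem \ref{T:1} applies.
\end{proof}

\subsection{Hyperplane sections}

\begin{prop}\label{P:section}
Let $\F$ be a foliation of dimension $p\ge3$ that satisfies the hypotheses of
Theorem \ref{T:1}. Then so does its restriction to a general very ample divisor
$H=\{h=0\}$.
\end{prop}

\begin{proof}
For $H$ to pass through a given regular point and be tangent to the leaf there
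is $p+1$ linear conditions. So the tangency locus has codimension at least $p$
in $H$, and $\F|_H$ is defined by the contraction of $\xi$ with $dh$.

For general $H$ and general $L$, the divisor $H$ is also general with respect
to $L$. By Bertini's theorem, $L\cap H$ is a leaf of $\F|_H$ with normalized
closure $e^{-1}(H)\subset F$. Its boundary is the restriction of $\Delta$, which
is reduced. The Lefschetz theorem for quasi-projective manifolds
\cite[Part II, \S1.2]{GoM} gives $\pi_1(L\cap H)\simeq\pi_1(L)$. We conclude by
Lemma \ref{L:kupka}.
\end{proof}

\subsection{Binary forms and proof of Theorem \ref{T:4}}

Let $n=r+1\ge5$, and let $\mathrm{PGL}_2$ act on the space $\PP^n$ of binary
forms of degree $n$. Let $\xi$ be the exterior product of a basis of
$\mathfrak{sl}_2$. It vanishes exactly at the forms with at most two distinct
roots, which fill out a set of dimension two. So $\xi$ defines a foliation $\F$
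of dimension $3$ with $K_\F$ trivial, that is, of degree $3$. Its leaves are the
three-dimensional orbits.

The general leaf $L$ is isomorphic to $\mathrm{PGL}_2$, so $b_1(L)=0$. According
to Aluffi and Faber \cite{AF}, $\overline L$ has degree $n(n-1)(n-2)$, and
$\overline L\setminus L$ is the closure of the orbit of $x_0^{n-1}x_1$.

The action lifts to $F$. Let $z$ be a general point of a boundary component
$D$. Its orbit is dense in $D$, and the identity component of its stabilizer is
a one-dimensional torus. Choose a basis $v_1,v_2,v_3$ of $\mathfrak{sl}_2$ such
that $v_3$ generates this torus; then $v_1$ and $v_2$ span $T_zD$. Take
coordinates at $z$ that diagonalize the torus action, one of them being an
equation $s$ of $D$. On the $s$-axis we have $v_3=\mu s\,\partial_s$, and
$\mu\ne0$ because the points of $L$ have trivial stabilizer. Hence
$v_1\wedge v_2\wedge v_3$ vanishes to order one along $D$.

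By Lemma \ref{L:kupka}, $\F$ satisfies the hypotheses of Theorem \ref{T:1}. By
Proposition~\ref{P:section}, so does its restriction to a general hyperplane
$\PP^r$. This restriction is a point of $\F_{r-2}(r,3)$ whose general leaf has
degree $(r+1)r(r-1)\ge60$. By Theorem~\ref{T:1}, every irreducible component
through it has the properties stated in the first sentence of Theorem \ref{T:4}.

If $\mathscr R(r,d_0,\dots,d_{r-2})$ lies in $\F_{r-2}(r,3)$, then
$\sum(d_i-1)=3$. By B\'ezout's theorem, the general leaf of its general member
has degree at most $\prod d_i\le8$. So the components just found are not of
this form. \qed

\subsection{Sharpness of the hypotheses}

Let $A$ be a square matrix of size $q+2$ with a cyclic vector. It defines a
vector field on $\PP^{q+1}$ with isolated zeros. Let $\F_A$ be the pull-back of
this foliation by curves under a linear projection
$\PP^r\dashrightarrow\PP^{q+1}$. The $\F_A$ form an irreducible family, and the
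very general member is not algebraically integrable. So no $\F_A$ is stable.
\begin{itemize}
\item For $A=\operatorname{diag}(0,1,\dots,q+1)$, the foliation $\F_A$ is
algebraically integrable and its base components are of Kupka type. Here
$L\simeq\C^*\times\C^{p-1}$ has $b_1=1$.
\item For $A$ a nilpotent Jordan block, $\F_A$ is algebraically integrable and
$L\simeq\C^p$. Here $\Delta=2D$.
\end{itemize}
Thus both hypotheses of Theorem \ref{T:1} are needed.

Theorem \ref{T:2} fails for irregular leaves, as shown by the examples of
\cite{LN}, or simply by the linear foliations on the square of an elliptic
curve. The condition on exponents in Theorem \ref{T:3} is also needed. Blow up a
regular point of any foliation on a surface. The exceptional curve contains a
leaf isomorphic to $\C$, with reduced boundary and with exponents $1$ and $-1$.

Finally, no other condition on the log leaf can replace $b_1(L)=0$.

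\begin{prop}\label{P:converse}
Let $\F$ be an algebraically integrable foliation on $X$ whose general leaf has
$b_1>0$. Then some $\PP^1$-bundle over $X$ carries an algebraically integrable
foliation that has the same general log leaves as $\F$ and is not stable.
\end{prop}

\begin{proof}
By Deligne \cite{De}, logarithmic $1$-forms on a normal crossing
compactification of $L$ are closed and inject into $\HH^1(L,\C)$. Together with
their conjugates they span this space. So the generic fiber of
$U^\circ\to Y^\circ$ carries a nonzero logarithmic $1$-form $\eta$. After
shrinking $Y^\circ$, it is a leafwise closed $1$-form on $U^\circ$ with a nonzero
period on each leaf.

Put $U=X\setminus\sing(\F)$. Since $U\setminus U^\circ$ is a union of leaves,
the polar divisor $P$ of $\eta$ is invariant. Hence the leafwise differential
$d_\F$ is a flat partial connection on $\OO_U(P)$. For $t\in\C$, the formula
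\[
\nabla_t(f,g)=(d_\F f,\ d_\F g-tf\eta)
\]
defines a flat partial connection on $\OO_X\oplus\OO_X(P)$ over $U$. Let $X'$ be
the bundle of lines in this vector bundle. The horizontal lifts of $\xi$ have no
zeros over $U$, and they extend to $X'\times\C$ by Hartogs' theorem. They define
a family of foliations $\F'_t$ on $X'$.

For $t=0$, the sections $(1:c)$ with $c\in\C$ are invariant copies of $(X,\F)$,
and they cover a dense open subset of $X'$. So $\F'_0$ is algebraically
integrable, with the same general log leaves as $\F$. For $t\ne0$, the general
leaves of $\F'_t$ are graphs of primitives of $t\eta$. These have infinitely
many branches, so they are not algebraic.
\end{proof}

\end{document}
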